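\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\cratio}{cr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\renewcommand{\Re}{\Real}
\renewcommand{\Im}{\Imaginary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\title[Vector fields and circle patterns on tori]{Piecewise holomorphic vector fields and circle patterns on complex projective tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

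\begin{abstract}
The circle patterns with prescribed Delaunay angles on a triangulated torus form a surface that projects to the Teichm\"uller space. Lam proved that this projection is a covering with at most one branch point and later, by an argument of Wu, that it is a homeomorphism. We give a short proof of both results, which shows moreover that the projection is a real analytic diffeomorphism. The main step is one application of Stokes' theorem to a piecewise holomorphic vector field. It treats Euclidean and non-Euclidean tori alike, so no branch point has to be considered.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A pattern of circles with fixed combinatorics and intersection angles is a discrete substitute for a conformal structure. Circles make sense on any surface with a complex projective structure, and such a surface also has a classical conformal structure. It is natural to ask whether each classical conformal structure supports exactly one pattern of a given type. This article concerns the torus.

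Let $M=(V,E,F)$ be a triangulated oriented torus, with universal cover $\hat M=(\hat V,\hat E,\hat F)$. Loops and multiple edges are allowed, and sums around a vertex are taken in $\hat M$. If the vertices are placed on the Riemann sphere by $z:\hat V\to\CC\cup\{\infty\}$, then an edge $ij$ with left face $ijk$ and right face $jil$ has the cross ratio
\begin{equation}\label{eq:cr}
\cratio_{ij}=-\frac{(z_k-z_i)(z_l-z_j)}{(z_i-z_l)(z_j-z_k)}.
\end{equation}
Its argument is the intersection angle of the two circumcircles. We use the terminology of Lam \cite{Lam21}.

\begin{definition}
A function $\cratio:E\to\CC$ is a cross ratio system if at each vertex $i$, with neighbors $1,\dots,m$ in clockwise order,
\begin{equation}\label{eq:system}
\prod_{j=1}^m\cratio_{ij}=1,\qquad \sum_{k=1}^m\prod_{j=1}^k\cratio_{ij}=0.
\end{equation}
\end{definition}

\begin{definition}
A function $\Theta:E\to[0,\pi)$ is a Delaunay angle structure if
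\begin{enumerate}[(i)]
\item its sum around each vertex is $2\pi$;
\item its sum exceeds $2\pi$ along each simple closed dual path in $\hat M$ that encloses more than one vertex;
\item the edges in $E_+=\{e\in E\mid\Theta_e>0\}$ cut $M$ into disks, called cells.
\end{enumerate}
The set of cross ratio systems with $\Arg\cratio\equiv\Theta$ is denoted by $P(\Theta)\subset\CC^E$.
\end{definition}

In \cite{Lam21}, condition (iii) appears in the definition of a Delaunay cross ratio system. We need (ii) only to know that $P(\Theta)$ is nonempty: under (i)--(iii), some Euclidean torus carries a circle pattern with these cells and with intersection angles $\Theta$ (Bobenko and Springborn \cite[Theorem 4]{BS04}; see also Rivin \cite{Rivin}).

Gluing circumdisks turns an element of $P(\Theta)$ into a marked complex projective structure, which defines a map $f:P(\Theta)\to P(M)$. Let $\pi:P(M)\to\mathcal T(M)$ be the projection to the Teichm\"uller space, and let $\hol:P(M)\to\mathcal X(M)$ be the holonomy map to the $PSL(2,\CC)$ character variety. Throughout, $\Theta$ is an arbitrary Delaunay angle structure on $M$.

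\begin{theorem}\label{thm:holo}
The space $P(\Theta)$ is homeomorphic to $\RR^2$, and $\hol\circ f$ maps it homeomorphically onto its image in $\mathcal X(M)$. Exactly one element $\cratio_0\in P(\Theta)$ has the character of a Euclidean torus.
\end{theorem}

\begin{theorem}\label{thm:main}
The space $P(\Theta)$ is a real analytic surface in $\CC^E$, and
\[
\pi\circ f:P(\Theta)\to\mathcal T(M)
\]
is a real analytic diffeomorphism. The map $f$ embeds $P(\Theta)$ in $P(M)$ as a real analytic section of $\pi$.
\end{theorem}

In particular, with $\tau_0=\pi\circ f(\cratio_0)$, the map $P(\Theta)\setminus\{\cratio_0\}\to\mathcal T(M)\setminus\{\tau_0\}$ is a covering with one sheet. The two theorems therefore contain the main results \cite[Theorems 1.3 and 1.4]{Lam21}, as well as the homeomorphism theorem of \cite{Lam24}. That $\pi\circ f$ is a diffeomorphism, also at $\cratio_0$, is stated as a conjecture in \cite{Lam21}. We know of no earlier proof.

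The idea is the following. A first order deformation of a pattern that fixes the conformal structure gives a holomorphic vector field $Z$ on each face. If the angles are fixed too, then $\Im Z'$ is continuous across the edges, where the derivative is taken in an affine coordinate. Stokes' theorem then turns $\iint|Z''|^2$ into a sum over the vertices in which every term is zero (Lemma \ref{lem:key}). So the deformation is trivial, and the implicit function theorem inverts $\pi\circ f$ near every pattern.

Section \ref{sec:background} fixes notation. Section \ref{sec:tori} proves Theorem \ref{thm:holo} by convexity, and Section \ref{sec:projection} proves Theorem \ref{thm:main}. An example and some comments follow in Sections \ref{sec:example} and \ref{sec:discussion}. Apart from the construction of $f$ and the nonemptiness of $P(\Theta)$, the proofs quote no result on circle patterns.

\subsection{Related work}

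Kojima, Mizushima and Tan \cite{KMT} conjectured that the projective circle packings with a given nerve are parametrized by the Teichm\"uller space.

\begin{enumerate}[(i)]
\item Genus one. Mizushima \cite{Miz} treated packings by a single circle. For general patterns, the proof in \cite{Lam21} starts from Rivin's parametrization by affine holonomy \cite{Rivin} and from the correspondence between discrete holomorphic quadratic differentials and discrete harmonic functions \cite{LP}. It obtains smoothness from two dimension estimates. It obtains local injectivity away from $\cratio_0$ by comparing the Dirichlet energies of a discrete and a smooth harmonic function, using their conjugates and the discrete bilinear identity of \cite{BSk}. A winding number argument due to Tianqi Wu then shows that the degree is one \cite{Lam24}.
\item Higher genus. Schlenker and Yarmola \cite{SY} proved properness. Bonsante and Wolf \cite{BW} proved that spaces of packings are smooth, using projective vector fields and a vanishing theorem. Li and Xiang \cite{LX} have recently proposed a proof of the conjecture for packings with triangulated nerve. Their local setup is close to that of our Section \ref{sec:inverse}. They too use a square system over a fixed conformal structure, and vector fields on the faces with prescribed third derivative whose jumps record the change of the cross ratios. They obtain rigidity from the signature of a Hermitian form.
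\end{enumerate}

The new ingredient here is Lemma \ref{lem:key}, which grew out of Lam's energy comparison. On a non-Euclidean torus, $\Im Z'$ is, up to a constant, the difference of his two harmonic functions. Each of them is multivalued, and on the Euclidean torus their energies are not defined. The difference is single valued on every affine torus, and its energy can be computed directly. This replaces the dimension estimates, the theory of discrete harmonic functions and their periods, and the degree argument. The global ingredients are known. Proposition \ref{prop:rivin} is due to Rivin, and the bound in Lemma \ref{lem:proper} and its use for properness are due to Lam. We include short proofs of both.

\section{Background}\label{sec:background}

\subsection{Developing maps and circumdisks}\label{sec:disks}

When $z_i=\infty$, the cross ratios at $i$ are the ratios of consecutive sides of the polygon formed by the neighbors of $i$, and \eqref{eq:system} says that this polygon closes up. Thus cross ratio systems correspond, by \eqref{eq:cr}, to maps $z:\hat V\to\CC\cup\{\infty\}$ that are injective on each face and equivariant under a representation $\rho:\pi_1(M)\to PSL(2,\CC)$, taken up to M\"obius transformations. Each $\rho_\gamma$ is found by laying out finitely many faces, so the character of $\rho$ is continuous in $\cratio$.

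The circumdisk of a face $ijk$ is the open disk to the left of the oriented circle through $z_i,z_j,z_k$. Let $\cratio\in P(\Theta)$. Normalize $z_i=0$, $z_j=\infty$, $z_k=-1$, so that $z_l=1/\cratio_{ij}$. The circumdisks of $ijk$ and $jil$ become
\[
\{0<\arg z<\pi\}\quad\text{and}\quad\{-\Theta_{ij}<\arg z<\pi-\Theta_{ij}\}.
\]
It follows that the faces of a cell share one circumdisk, and that the vertices of the cell lie on its boundary in cyclic order. Moreover, each open arc between consecutive vertices lies in the circumdisk of the adjacent cell.

By definition, $f(\cratio)$ is the projective torus obtained by gluing the circumdisks of adjacent faces along their overlap and filling in the vertices \cite{Fock,Lam21}. Its holonomy is $\rho$.

\subsection{Projective and affine tori}

We recall the classical description of these structures \cite{Gunning}. The space $\mathcal T(M)$ is the upper half plane $\HH$, where $\tau$ stands for $\CC/(\ZZ+\tau\ZZ)$ with coordinate $w$. A projective structure over $\tau$ is determined by the Schwarzian derivative of its developing map. This is entire and doubly periodic, hence a constant $-\kappa/2$. So $P(M)=\{(\tau,\kappa)\}=\HH\times\CC$. For $c^2=\kappa$, two developing maps are
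\[
d_\kappa(w)=\frac2c\tanh\frac{cw}{2},\qquad
a_c(w)=\frac{e^{cw}-1}{c}=\frac{d_\kappa(w)}{1-\frac c2d_\kappa(w)},
\]
with $d_0(w)=a_0(w)=w$. The first is a holomorphic map of $(\kappa,w)$ to the sphere, also at $\kappa=0$. The second omits $\infty$ and defines an affine structure $(\tau,c)$, since
\[
a_c(w+\lambda)=e^{c\lambda}a_c(w)+a_c(\lambda).
\]
Every affine structure is of this form, because $a_{ww}/a_w$ is entire and doubly periodic for any affine developing map $a$. The logarithms of the scale factors of the holonomy form the \emph{scaling class}
\[
A=(A_1,A_2)=(\Re c,\ \Re c\tau)\in\RR^2=H^1(M,\RR).
\]
It vanishes exactly when $c=0$, that is, for Euclidean tori.

\subsection{Vector fields}

In an affine coordinate $z=x+\mathbf{i}y$, we identify a holomorphic vector field $Z\,\partial_z$ with its coefficient $Z$, and a prime denotes $d/dz$. The expressions
\[
Z',\qquad |Z''|^2\,dx\,dy,\qquad Z'''\,dz^2,\qquad \frac{Z(z_i)}{z_i-z_j}
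\]
do not depend on the choice of affine coordinate.

\section{Circle patterns on affine tori}\label{sec:tori}

\subsection{Straight triangulations}

Suppose that $z_iz_jz_k$ and $z_jz_iz_l$ are positively oriented Euclidean triangles, with angles $\alpha$ at $z_k$ and $\alpha'$ at $z_l$. Then \eqref{eq:cr} gives $\Arg\cratio_{ij}=\pi-\alpha-\alpha'$.

\begin{definition}
A $\Theta$-torus is an affine structure on $M$ in which every face is a positively oriented straight triangle, and the two angles opposite to each edge $e$ add up to $\pi-\Theta_e$. We identify two $\Theta$-tori if they have the same angles.
\end{definition}

The condition on opposite angles by itself forces the angles at each vertex $i$ to add up to $2\pi$. Indeed, if these angles are $\beta_1,\dots,\beta_m$, then summing the condition over the edges at $i$ gives $\sum_j(\pi-\beta_j)=\sum_j(\pi-\Theta_{ij})$.

\begin{lemma}\label{lem:straight}
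\begin{enumerate}[(a)]
\item The cross ratios of a $\Theta$-torus form an element $\cratio$ of $P(\Theta)$, and the underlying projective structure is $f(\cratio)$.
\item Let $\cratio\in P(\Theta)$ and $f(\cratio)=(\tau,\kappa)$. For either square root $c$ of $\kappa$, there is a $\Theta$-torus with cross ratios $\cratio$ and affine structure $(\tau,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The developed vertices are equivariant, so $\cratio\in P(\Theta)$. Apart from the vertices, each triangle lies in its circumdisk and each edge lies in the overlap of the two adjacent circumdisks. Hence the $\Theta$-torus maps to the torus glued from the disks by a local projective isomorphism. This map is a covering under which each vertex has one preimage, so it is an isomorphism.

(b) Develop $f(\cratio)$ by $a_c$. The image contains the vertices and the circumdisks, and hence also the circumcircles, by Section \ref{sec:disks}. It omits $\infty$. So the circumdisks are bounded and the triangles $z_iz_jz_k$ are positively oriented. Their angles add up to $2\pi$ at each vertex, and the holonomy consists of similarities. They therefore glue to a $\Theta$-torus, which the map in (a) identifies with $(\tau,c)$.
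\end{proof}

\subsection{Parametrization by the scaling class}

The next result is due to Rivin \cite{Rivin}. We prove it by minimizing the functional of Bobenko and Springborn \cite{BS04} over a cohomology class.

\begin{proposition}\label{prop:rivin}
For each $A\in H^1(M,\RR)$ there is exactly one $\Theta$-torus with scaling class $A$. Its cross ratio system $\cratio^A$ depends continuously on $A$.
\end{proposition}

\begin{proof}
Let $e$ range over the oriented edges of $E_+$, and let $\alpha_e$ be the angle opposite to $e$ in the face on its left. In a $\Theta$-torus each cell is a convex polygon inscribed in a circle, and its side $e$ cuts off an arc of angle $2\alpha_e$. Thus
\begin{gather}
\alpha_e>0,\qquad\alpha_e+\alpha_{-e}=\pi-\Theta_e,\label{eq:edge}\\
\sum_{e\in\partial\phi}\alpha_e=\pi\quad\text{for every cell }\phi.\label{eq:cell}
\end{gather}
Conversely, such numbers determine each cell as an inscribed polygon up to similarity. Put
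\[
x_e=\log\frac{\sin\alpha_e}{\sin\alpha_{-e}}=\log\frac{\sin\alpha_e}{\sin(\alpha_e+\Theta_e)}.
\]
The right side is an increasing diffeomorphism $(0,\pi-\Theta_e)\to\RR$, whose inverse we call $g_e$. So the solutions of \eqref{eq:edge} correspond to the functions $x$ with $x_{-e}=-x_e$, which are the $1$-cochains on the dual cell decomposition.

The side $e$ of a cell with circumradius $R$ has length $2R\sin\alpha_e$. Hence $x_e=\log(R_{\mathrm{right}}/R_{\mathrm{left}})$ when two cells are glued along $e$. The angles at each vertex add up to $2\pi$, so the polygons close up around all vertices exactly when $x$ is a cocycle. In that case the scaling class is $[x]$. It remains to show that each class contains exactly one cocycle satisfying \eqref{eq:cell}.

Since $P(\Theta)\neq\emptyset$, Lemma \ref{lem:straight} provides one $\Theta$-torus, with data $\alpha^0,x^0$. Define
\[
W(x)=\sum_e\int_{x^0_e}^{x_e}\bigl(g_e(t)-\alpha_e^0\bigr)\,dt.
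\]
Each summand has positive second derivative and attains its minimum at $x_e^0$. So $W$ is strictly convex and proper, and its restriction to a cohomology class has exactly one critical point. By the implicit function theorem this point is continuous in the class. As $\alpha_e-\alpha_e^0$ changes sign when $e$ is reversed, the derivative of $W$ along a coboundary $r_{\mathrm{right}}-r_{\mathrm{left}}$ is
\[
-2\sum_\phi r_\phi\sum_{e\in\partial\phi}(\alpha_e-\alpha^0_e)
=-2\sum_\phi r_\phi\Bigl(\sum_{e\in\partial\phi}\alpha_e-\pi\Bigr).
\]
So the critical points are the solutions of \eqref{eq:cell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holo}]
By Lemma \ref{lem:straight}, the map $A\mapsto\cratio^A$ is onto $P(\Theta)$, and $\cratio^{-A}=\cratio^A$ since $c$ may be replaced by $-c$. We obtain continuous maps
\[
\RR^2/\{\pm1\}\longrightarrow P(\Theta)\xrightarrow{\ \hol\circ f\ }\mathcal X(M).
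\]
The character determines $\tr^2\rho_\lambda=2+2\cosh c\lambda$, and so it determines $|\Re c\lambda|$ continuously, for each $\lambda\in\ZZ+\tau\ZZ$. Taking $\lambda=1,\tau,1+\tau$, we recover $|A_1|$, $|A_2|$, $|A_1+A_2|$, and hence $\pm A$, continuously. Both maps are therefore homeomorphisms onto their images. Finally, $\RR^2/\{\pm1\}$ is homeomorphic to $\RR^2$, and the character is that of a Euclidean torus exactly when $A=0$.
\end{proof}

\section{Projection to the Teichm\"uller space}\label{sec:projection}

\subsection{Properness}

\begin{lemma}\label{lem:proper}
The preimage under $\pi\circ f$ of a compact set $K\subset\HH$ is relatively compact in $P(\Theta)$.
\end{lemma}

\begin{proof}
Represent the two generators of $\pi_1(M)$ by loops of at most $N$ edges. Consider a $\Theta$-torus with affine structure $(\tau,c)$ and $c\ne0$. The map $e^{cw}=1+c\,a_c(w)$ sends each edge to a segment that misses $0$, so $\Im(cw)$ changes by less than $\pi$ along an edge. Hence
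\[
|\Im c|\le N\pi,\qquad|\Im c\tau|\le N\pi.
\]
Since $\Im c\tau=\Re c\,\Im\tau+\Im c\,\Re\tau$, the parameter $c$ is bounded for $\tau\in K$. So $A$ is bounded, and $\cratio^A$ stays in a compact set.
\end{proof}

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:key}
Consider a $\Theta$-torus. Let $Z_T$ be a holomorphic vector field near each closed face $T\in\hat F$, and let this family be invariant under deck transformations. Suppose that near each edge $ij$
\begin{equation}\label{eq:jump}
Z_{ijk}-Z_{jil}=q_{ij}\,\frac{(z-z_i)(z-z_j)}{z_i-z_j}
\end{equation}
with $q_{ij}$ real. Then $q\equiv0$.
\end{lemma}

\begin{proof}
The jumps \eqref{eq:jump} vanish at the ends of the edges, so the fields around a vertex $i$ have a common value $Z_i$ there. The jumps around $i$ add up to zero. Differentiating their sum twice gives
\begin{equation}\label{eq:vertex}
\sum_j\frac{q_{ij}}{z_i-z_j}=0.
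\end{equation}
Write $Z_T'=v+\mathbf{i}u$, so that $|Z_T''|^2\,dx\wedge dy=dv\wedge du$. At the point $z_i+s(z_j-z_i)$ of an edge, $Z'$ jumps by the real number $q_{ij}(1-2s)$. So $u$ is continuous across the edge, while $dv$ jumps by $-2q_{ij}\,ds$ along it. By Stokes' theorem,
\begin{align*}
\sum_{T\in F}\iint_T|Z_T''|^2\,dx\,dy
&=-\sum_{T\in F}\int_{\partial T}u\,dv
=2\sum_{ij\in E}q_{ij}\int_0^1u\,ds\\
&=2\Im\sum_{ij\in E}q_{ij}\frac{Z_i-Z_j}{z_i-z_j}
=2\Im\sum_{i\in V}Z_i\sum_j\frac{q_{ij}}{z_i-z_j}=0.
\end{align*}
Hence every $Z_T''$ vanishes, and \eqref{eq:jump} gives $q\equiv0$.
\end{proof}

Equation \eqref{eq:vertex} is one of the two equations that define the discrete holomorphic quadratic differentials of Lam and Pinkall \cite{LP}.

\subsection{Local inverses}\label{sec:inverse}

Fix a $\Theta$-torus, Euclidean or not, with affine structure $(\tau_*,c_*)$. Let $n=|V|$. Choose one lift of each vertex, and let $w_1=0,w_2,\dots,w_n$ be their positions in the $w$-plane. We let
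\[
p=(\tau,\kappa,w_2,\dots,w_n)\in\HH\times\CC^n
\]
vary near its initial value $p_*$, for which $\kappa_*=c_*^2$. The remaining lifts are placed at the translates of the $w_i$ by $\ZZ+\tau\ZZ$. The points $z_i=d_\kappa(w_i)$ are equivariant, so they define a cross ratio system $\cratio(p)$. It is holomorphic in $p$.

\begin{proposition}\label{prop:rigid}
Let $\dot p$ be a tangent vector at $p_*$, and let $q:E\to\CC$ be the derivative of $\log\cratio(p)$ along $\dot p$. Then $\dot p=0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $q\equiv0$;
\item $q$ is real and $\dot\tau=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Compose all the $d_\kappa$ with the fixed M\"obius transformation that takes $d_{\kappa_*}$ to $a_{c_*}$. Then $z=d_{\kappa_*}(w)$ is an affine coordinate. The variation of $d_\kappa(w)$ at fixed $w$ defines a holomorphic vector field $X=\dot d\,\partial_z$ on the $w$-plane. The Schwarzian derivative of $z+tX(z)$ is $tX'''+O(t^2)$, so the chain rule gives $X'''dz^2=-\frac12\dot\kappa\,dw^2$.

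For a face $T$, let $Y_T$ be the M\"obius vector field, that is, the polynomial in $z$ of degree at most two, with the values $\dot z_i$ at the three vertices of $T$. Put $Z_T=Y_T-X$. Since $\dot z_i\,\partial_z=X(w_i)+\dot w_i\,\partial_w$, we have
\begin{equation}\label{eq:Z}
Z_T(w_i)=\dot w_i\,\partial_w\quad\text{at the vertices of }T,\qquad
Z_T'''\,dz^2=\tfrac12\dot\kappa\,dw^2.
\end{equation}
These conditions determine $Z_T$. A deck transformation $w\mapsto w+\lambda$ adds $\dot\lambda$ to each $\dot w_i$, and the field $\partial_w=(1+c_*z)\partial_z$ has zero third derivative. Therefore
\begin{equation}\label{eq:period}
Z_{T+\lambda}(w+\lambda)=Z_T(w)+\dot\lambda\,\partial_w.
\end{equation}

The fields $Z_T$ satisfy \eqref{eq:jump}. Indeed, $Z_{ijk}-Z_{jil}=Y_{ijk}-Y_{jil}$ vanishes at $z_i$ and $z_j$, so it equals $\mu(z-z_i)(z-z_j)/(z_i-z_j)$ for some $\mu\in\CC$. Subtracting the M\"obius field $Y_{jil}$ from the four velocities does not change $q_{ij}$, and leaves only $z_k$ moving. By \eqref{eq:cr},
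\[
q_{ij}=\Bigl(\frac1{z_k-z_i}-\frac1{z_k-z_j}\Bigr)\,\mu\,\frac{(z_k-z_i)(z_k-z_j)}{z_i-z_j}=\mu.
\]

In case (i), all the $Z_T$ are one entire field $\zeta(w)\partial_w$. By \eqref{eq:period}, $d\zeta/dw$ is doubly periodic, hence constant, and $\zeta(w+1)=\zeta(w)$. So $\zeta$ is constant, equal to $\dot w_1=0$. Now \eqref{eq:Z} and \eqref{eq:period} give $\dot p=0$.

In case (ii), every $\dot\lambda$ is zero, so the family $Z_T$ is invariant. Lemma \ref{lem:key} gives $q\equiv0$, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:straight}(b), any given element of $P(\Theta)$ is $\cratio(p_*)$ for some $p_*$ as above. Let $\theta(p)\in\RR^E$ be the continuous branch of $\arg\cratio(p)$ with $\theta(p_*)=\Theta$. By the first equation in \eqref{eq:system}, it takes values in the affine space
\[
\mathcal A=\Bigl\{\theta\in\RR^E\ \Big|\ \sum_j\theta_{ij}=2\pi\text{ for all }i\in V\Bigr\}.
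\]
These $n$ equations are independent: the coefficients $y_i$ of a linear relation satisfy $y_i+y_j=0$ on every edge, and so vanish on every triangle. As $|E|=3n$, we get $\dim\mathcal A=2n$.

By Proposition \ref{prop:rigid}(ii), the derivative of $\theta$ with respect to $(\kappa,w_2,\dots,w_n)\in\CC^n$ is injective, and hence an isomorphism onto the tangent space of $\mathcal A$. The implicit function theorem gives a real analytic solution $p(\tau)=(\tau,\kappa(\tau),\dots)$ of $\theta(p)=\Theta$ on a neighborhood $U$ of $\tau_*$. By Proposition \ref{prop:rigid}(i), the map
\[
\sigma:U\to P(\Theta)\subset\CC^E,\qquad\sigma(\tau)=\cratio(p(\tau)),
\]
is a real analytic immersion. For small $U$, the number $\kappa(\tau)$ has a square root $c$ close to $c_*$. A straight triangulation persists under small changes of the affine structure and of the vertices. So $\sigma(\tau)$ comes from a $\Theta$-torus with affine structure $(\tau,c)$, and Lemma \ref{lem:straight}(a) gives
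\begin{equation}\label{eq:section}
f(\sigma(\tau))=(\tau,\kappa(\tau)).
\end{equation}

In particular $\sigma$ is injective. By Theorem \ref{thm:holo} and invariance of domain, it is a homeomorphism onto an open subset of $P(\Theta)$, with inverse $\pi\circ f$. Thus $P(\Theta)$ is a real analytic surface and $\pi\circ f$ is a real analytic local diffeomorphism. It is proper by Lemma \ref{lem:proper}, so it is a covering. Since $P(\Theta)$ is connected and $\HH$ is simply connected, it is a diffeomorphism. The last assertion follows from \eqref{eq:section}.
\end{proof}

\begin{remark}
The embedding $\hol\circ f$ sends $\cratio_0$ to a singular point of $\mathcal X(M)$. Everywhere else it is also an immersion, because for $c\neq0$ the pair $(c,c\tau)$ is a local coordinate on both $P(M)$ and $\mathcal X(M)$.
\end{remark}

\section{Example: the equilateral torus}\label{sec:example}

We compute the section \eqref{eq:section} to first order at a Euclidean torus. Take the one-vertex triangulation with edge vectors $(\lambda_1,\lambda_2,\lambda_3)=(1,\tau-1,-\tau)$. With indices modulo $3$,
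\[
\cratio_r=-\frac{\sinh^2(c\lambda_{r-1}/2)}{\sinh^2(c\lambda_{r+1}/2)},\qquad
\frac2c\sinh\frac{c\lambda}2=\lambda\Bigl(1+\frac{\kappa\lambda^2}{24}+O(\kappa^2)\Bigr).
\]
For $\Theta\equiv\pi/3$ the Euclidean torus has $\tau_0=e^{\pi\mathbf{i}/3}$, and the $\lambda_r$ are the cube roots of unity. The angles are stationary exactly when $\Im(\dot\lambda_r/\lambda_r+\dot\kappa\lambda_r^2/24)$ is independent of $r$. Substituting $\dot\lambda_r=\dot\tau(\lambda_r-\bar\lambda_r)/(\sqrt3\,\mathbf{i})$ and solving for $\dot\kappa$ gives
\[
\kappa(\tau)=-8\sqrt3\,\mathbf{i}\;\overline{(\tau-\tau_0)}+O(|\tau-\tau_0|^2).
\]
So $\kappa$ is a smooth coordinate on $P(\Theta)$ at $\cratio_0$, whereas the affine parameters $c$ and $A$ branch there.

\section{Discussion and open questions}\label{sec:discussion}

Since $q$ is complex linear in $\dot p$, Proposition \ref{prop:rigid}(ii) also holds for purely imaginary $q$. This is infinitesimal rigidity within a conformal class when $|\cratio|$ is prescribed in place of $\Arg\cratio$. For that dual problem see \cite{Lam21} and Lam and Lutz \cite{LL}.

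Lemma \ref{lem:key} needs an affine structure to make $Z'$ a function, and a closed surface of genus $g>1$ has none. Our argument therefore says nothing about higher genus. It would be interesting to know whether some other connection yields an identity of the same kind there, and how it would compare with the Hermitian form of \cite{LX}.

\end{document}
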